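# Exact adaptive minimax risk for density estimation under spectral block variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klopp and Noskov introduced density classes on a closed Riemannian manifold defined by a weighted ℓ¹ norm across Laplace eigenspaces. They found the order of the minimax risk when the multiplicities grow like a power, using an estimator that knows the class. We determine the risk up to a factor 1+o(1), for every smoothness, on every compact homogeneous manifold that is not a flat torus, and on every standard torus of dimension at least two. A single explicit estimator with no tuning parameters attains it. On the standard 2-torus the risk is asymptotic to an explicit constant times $n^{-(s+1)/(s+2)}(\log n)^{s(2^{1/s}-1)/(s+2)}$. On an arbitrary closed $m$-manifold the same estimator has no logarithmic loss, and it is rate-optimal whenever $s\ge (m-1)/3$, with no assumption on the spectrum.

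## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $m$, with normalized volume $\nu$. Let $0=\mu_0<\mu_1<\cdots$ be its distinct Laplace eigenvalues. The eigenspace $E_j$ has dimension $d_j$, projector $P_j$ and kernel $K_j$. Write $\|\cdot\|$ for the $L^2(\nu)$ norm, and put $\kappa_j=\sup_xK_j(x,x)$ and $w_j=(1+\mu_j)^{s/2}$. Sums over $j$ start at $1$.

Fix $s>0$, $A>0$ and $b>1$. The class of Klopp and Noskov [KN], with $A=R-1$, is
$$
\mathcal P=\Big\{p:\ 0\le p\le b,\ \int p\,d\nu=1,\ \sum_j w_j\|P_jp\|\le A\Big\}.
$$
Given $n$ independent observations with density $p$, the minimax risk is
$$
\mathfrak R_n=\inf_{\tilde p}\sup_{p\in\mathcal P}\mathbb E_p\|\tilde p-p\|^2 .
$$

### 1.1 Previous results

To my knowledge, the best results for this class are those of [KN]. Suppose that $d_j\lesssim\mu_j^\gamma$ and $\sum_{\mu_j\le\Lambda}d_j\lesssim\Lambda^{\alpha+\gamma}$. Their Theorem 3.9 bounds the risk of a block-thresholding estimator, up to a constant and remainder terms, by
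$$
\begin{cases}A^{\frac{2\gamma}{s+\gamma}}\delta_n^{\frac{s}{s+\gamma}},&s<\gamma,\\[2pt]
A^{\frac{2(\alpha+\gamma)}{s+\gamma+2\alpha}}\delta_n^{\frac{s+\alpha}{s+\gamma+2\alpha}},&s\ge\gamma.\end{cases}\tag{1}
$$
They obtain $\delta_n=b/n$ on homogeneous manifolds whose multiplicities grow fast enough, such as $S^m$ ($m\ge2$) and $SO(3)$. Otherwise their $\delta_n$ contains a factor $\log n$, even on the circle, and it can be larger on nonhomogeneous manifolds. The estimator depends on $s$, $A$ and $b$.

Their lower bounds (Theorems 4.2 and 4.4) match (1) at $\delta_n=1/n$, up to constants, under assumptions that include $d_j\asymp\mu_j^\gamma$. This condition fails on $\mathbb T^2$ and $\mathbb T^4$, where $\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m$. They list bounded multiplicities, nonhomogeneous manifolds and adaptation as open problems.

Exact constants are classical for Sobolev ellipsoids, where linear estimators suffice [P, E, R]. They are also characterized for Besov bodies in Gaussian noise [DJ, Z]. These results do not cover $\mathcal P$. Birgé's abstract model selection theory [Bi] offers a nonconstructive route to upper bounds like the one in Theorem 1(a) below, but not to exact constants.

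### 1.2 New results

Call a sequence $r_j\ge0$ *feasible* if $\sum_jw_jr_j\le A$. Let $h(x,y)=xy/(x+y)$, so that $\frac12\min(x,y)\le h(x,y)\le\min(x,y)$. Define
$$
\Phi(\delta)=\sup_{r\text{ feasible}}\sum_jh(r_j^2,\delta d_j),\qquad \Phi_n=\Phi(1/n),\qquad
g_n=A^{\frac m{s+m}}n^{-\frac{2s+m}{2s+2m}} .
$$
Section 3 constructs an estimator $\hat p$ that depends only on $M$ and the data. It is a density, and it is basis independent and isometry equivariant. Put $\widehat{\mathfrak R}_n=\sup_{p\in\mathcal P}\mathbb E_p\|\hat p-p\|^2$. All asymptotics are for fixed $M,s,A,b$ as $n\to\infty$.

**Theorem 1 (arbitrary manifolds).**

(a) There are $c,C>0$, depending only on $M$ and $s$, such that for large $n$
$$
c\,g_n\le\mathfrak R_n\le\widehat{\mathfrak R}_n\le C\,\Phi(b/n).
$$

(b) We have $\mathfrak R_n\asymp\widehat{\mathfrak R}_n\asymp\Phi_n$ under any one of the following conditions:

- (i) $s\ge(m-1)/3$;
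- (ii) $\sup_j\kappa_j/d_j<\infty$;
- (iii) $\sup_jd_j<\infty$, in which case $\Phi_n\asymp g_n$.

Under the growth assumption of [KN], their Lemma C.4 bounds $\Phi(\delta_n)$ by a constant times (1). So part (a) gives (1) with $\delta_n=b/n$, adaptively and without homogeneity. Condition (ii) holds on all homogeneous manifolds. Condition (iii) covers the circle and all metrics with simple spectrum.

**Theorem 2 (exact asymptotics).** Let $M$ be homogeneous. For every $\varepsilon>0$ there is $C_\varepsilon=C(\varepsilon,M,s,b)$ such that for large $n$
$$
(1-\varepsilon)\Phi_n-C_\varepsilon g_n\le\mathfrak R_n\le\widehat{\mathfrak R}_n\le(1+\varepsilon)\Phi_n+C_\varepsilon g_n.\tag{2}
$$
If $M$ is not a flat torus, or if $M=\mathbb T^m$ with $m\ge2$, then for all $s>0$, $A>0$ and $b>1$,
$$
\mathfrak R_n\sim\widehat{\mathfrak R}_n\sim\Phi_n .
$$

In particular, the leading term does not depend on $b$. To state explicit cases, let $\psi(x)=1$ on $[0,1]$ and $\psi(x)=4x/(1+x^2)^2$ for $x>1$. Put $B_\omega=\int_0^\infty\psi(x)^{\omega+1}dx$ and
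$$
\mathcal D_n(\omega,c,\beta)=\frac12\Big[B_\omega\, c\Big(\frac{\log n}{2\omega+2}\Big)^{\beta}\Big]^{\frac1{\omega+1}}\Big(\frac{\omega+1}{\omega}A\Big)^{\frac\omega{\omega+1}}n^{-\frac{\omega+2}{2\omega+2}},
$$
$$
\mathcal S_n(\gamma,\ell)=\frac1{s+\gamma}\,(\gamma A^2)^{\frac\gamma{s+\gamma}}\Big(\frac{s\ell}{n}\Big)^{\frac s{s+\gamma}}.
$$

**Theorem 3 (explicit constants).**

(a) Let $M=S^m$ with $m\ge2$ and $c_M=2/(m-1)!$. Alternatively, let $M=SO(3)$ with $\mu_j=j(j+1)$, $m=3$ and $c_M=4$. Put $\gamma=(m-1)/2$. Then
$$
\mathfrak R_n\sim\begin{cases}\mathcal S_n(\gamma,c_M),&s\le\gamma,\\
\mathcal D_n\big(\omega,\ c_M^{1+\omega/2}/m,\ 0\big)\quad\text{with }\omega=m/(s-\gamma),&s>\gamma.\end{cases}
$$

(b) Let $M=\mathbb T^2$, $s>0$, $u=1/s$ and $\beta=2^u-1$. Let $\mathsf r(k)$ count the representations of $k$ as a sum of two squares, and set
$$
C_s=\frac{4^{1+u}}{\Gamma(2^u)}\prod_{q\text{ prime}}\Big(1-\frac1q\Big)^{2^u}\sum_{i\ge0}\frac{(\mathsf r(q^i)/4)^{1+u}}{q^i},
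$$
with the primes in increasing order. Then
$$
\mathfrak R_n\sim\mathcal D_n\big(2u,\ (2u)^\beta C_s,\ \beta\big)\asymp n^{-\frac{s+1}{s+2}}(\log n)^{\frac{s(2^{1/s}-1)}{s+2}}.
$$

(c) Let $M=\mathbb T^4$ and $s\le1$. Then $\mathfrak R_n\sim\mathcal S_n(1,\,6e^{\gamma_E}\log\log n)$, where $\gamma_E$ is Euler's constant.

For example, $B_4=149/126$, $B_2=13/10$ and $C_1=4$. So for $s=1$,
$$
\mathfrak R_n(S^2)\sim\frac12\Big(\frac{298}{63}\Big)^{1/5}\Big(\frac{5A}4\Big)^{4/5}n^{-3/5},\qquad
\mathfrak R_n(\mathbb T^2)\sim\Big(\frac{39A^2\log n}{80\,n^2}\Big)^{1/3}.
$$
Thus the logarithm in [KN] can be removed on the circle, while on $\mathbb T^2$ a logarithmic factor of arithmetic origin is unavoidable.

Two questions remain open. One is the exact constant on the remaining flat tori, including the circle. The other is whether $\mathfrak R_n\asymp\Phi_n$ when (i)–(iii) all fail.

**Sources of the methods.** The estimator combines the penalized blockwise Stein rule [CT, R], index-dependent thresholds in the spirit of [DeJ], truncation of random vectors by their norm (compare [CG]), and hold-out selection. The lower bound uses Pinsker's Gaussian priors [P] and the van Trees inequality [GL].

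## 2. The functional $\Phi$

Put $D(\Lambda)=\sum_{\mu_j\le\Lambda}d_j$. Weyl's law says that $D(\Lambda)/\Lambda^{m/2}$ has a positive limit. Since $D(\mu_j)\ge\max(j,d_j)$, it gives
$$
w_j\ge c\max(j,d_j)^{s/m}.\tag{3}
$$
Hörmander's local Weyl law [H] gives
$$
\sup_x\sum_{\mu_j\le\Lambda}K_j(x,x)\le C(1+\Lambda)^{m/2},\qquad\kappa_j\le C(1+\mu_j)^{(m-1)/2}.\tag{4}
$$
On a homogeneous manifold $K_j(x,x)$ is constant, hence equal to $d_j$.

Set $N(\delta)=(A/\sqrt\delta)^{m/(s+m)}$ and $g(\delta)=\delta N(\delta)$, so that $g_n=g(1/n)$. For an integer $N\ge1$ put
$$
\xi_j=\big(\log_+(j/N)\big)^2 .
$$
Comparison with an integral shows that for every $c>0$,
$$
\sum_je^{-c\xi_j}\le C_cN.\tag{5}
$$

**Lemma 4.** Let $\delta$ be small and $N=\lceil N(\delta)\rceil$.

(a) We have $\Phi(\delta)\ge c\,g(\delta)$ and $\Phi(\delta)=O(\delta^{2s/(2s+m)})$.

(b) Every feasible $r$ satisfies $\sum_j\min\{r_j^2,\delta(1+\xi_j)^2\}\le Cg(\delta)$.

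(c) Every feasible $r$ satisfies $\sum_{d_j\le d_*}h(r_j^2,\delta d_j)\le Cd_*g(\delta)$ for all $d_*\ge1$.

The constants $c,C$ depend only on $M$ and $s$.

*Proof.* (a) Take $\Lambda=N(\delta)^{2/m}$ and
$$
r_j=c_1\sqrt{\delta d_j}\;\mathbf 1\{\mu_j\le\Lambda\}.\tag{6}
$$
Then $\sum w_jr_j\le Cc_1\sqrt\delta\,N(\delta)^{1+s/m}=Cc_1A$. So $r$ is feasible for a small $c_1\le1$, and its value is at least $c_1^2\delta D(\Lambda)/2\ge c\,g(\delta)$.

For the upper bound, use $\Phi(\delta)\le\delta D(\Lambda)+A^2\Lambda^{-s}$ with $\Lambda=\delta^{-2/(2s+m)}$.

(b) The terms with $j\le N$ contribute at most $\delta N$. For $j>N$, the term is at most $r_j\sqrt\delta(1+\xi_j)$. By (3), these terms sum to at most
$$
CA\sqrt\delta\,N^{-s/m}\sup_{t\ge1}(1+\log^2t)\,t^{-s/m}\le Cg(\delta).
$$

(c) Use $h(r_j^2,\delta d_j)\le d_*\min(r_j^2,\delta)$ and (b). ∎

The next lemma shows that the remainder in (2) is negligible.

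**Lemma 5.** Suppose that $M$ is homogeneous and not a flat torus, or that $M=\mathbb T^m$ with $m\ge2$. Then $g_n=o(\Phi_n)$.

*Proof.* Let $J(\Lambda)=\#\{j\ge1:\mu_j\le\Lambda\}$. It suffices to prove that
$$
J(\Lambda)=o(\Lambda^{m/2}).\tag{7}
$$
Indeed, fix $T>0$ and take $\Lambda=TN(1/n)^{2/m}$ and $r_j=\sqrt{d_j/n}\,\mathbf 1\{\mu_j\le\Lambda\}$. By Cauchy–Schwarz and (7),
$$
\sum w_jr_j\le(1+\Lambda)^{s/2}\sqrt{J(\Lambda)D(\Lambda)/n}\to0.
$$
So $\Phi_n\ge D(\Lambda)/(2n)\ge cT^{m/2}g_n$ for large $n$, and $T$ is arbitrary.

On $\mathbb T^m$ the eigenvalues are integers, which gives (7) for $m\ge3$. For $m=2$, (7) follows from Landau's theorem that the sums of two squares have density zero.

Now let $M$ be homogeneous and not a flat torus. The identity component $G$ of its isometry group is compact and transitive. If $G$ were abelian, it would act freely and $M$ would be a flat torus. Hence there is a nontrivial homomorphism $SU(2)\to G$.

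Let $\sigma_t$ be the image of $\operatorname{diag}(e^{it},e^{-it})$. This circle acts nontrivially, since every element of $SU(2)$ is conjugate to a diagonal one. Choose $x$ with a nonconstant orbit. Fix integers $d_*$ and $k$, and choose $t_1,\dots,t_k\in[0,1/d_*]$ so that the points $x_i=\sigma_{t_i}x$ are distinct.

Suppose $d_j\le d_*$. The weights of a representation of $SU(2)$ of dimension $d_j$ have absolute value less than $d_j$. Therefore, for $|t|\le1/d_*$ and $\varphi\in E_j$,
$$
\langle\varphi\circ\sigma_t,\varphi\rangle\ge\cos(1)\|\varphi\|^2.
$$
Taking $\varphi=K_j(\cdot,x)$ gives $K_j(x_i,x_l)\ge d_j/2$ for all $i,l$.

Let $H_t$ be the heat kernel. Every $K_j$ is positive semidefinite, so
$$
\frac{k^2}{2e}\sum_{\mu_j\le\Lambda,\ d_j\le d_*}d_j\le\sum_{i,l}H_{1/\Lambda}(x_i,x_l)\le Ck\Lambda^{m/2}+o(1).
$$
The last step uses $H_t(x,x)\le Ct^{-m/2}$, and $H_t(x,y)\to0$ as $t\to0$ for $x\ne y$. At most $D(\Lambda)/d_*$ eigenvalues up to $\Lambda$ have $d_j>d_*$. Thus
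$$
\limsup_{\Lambda\to\infty}J(\Lambda)\Lambda^{-m/2}\le C/k+C/d_*,
$$
which proves (7). ∎

## 3. The estimator and the upper bounds

### 3.1 Definition

For $n\ge3$ put $L=\lceil\log n\rceil$, $n_2=\lfloor n/L\rfloor$ and $n_1=n-n_2$. For $a\in\{1+i/L:0\le i\le L^2\}$ and $N\in\{1,\dots,n\}$, define
$$
y_j=\frac1{n_1}\sum_{i\le n_1}K_j(\cdot,X_i)\,\mathbf 1\{K_j(X_i,X_i)\le a^2n_1\},
$$
$$
\tau_j=\frac{a(\sqrt{d_j}+\xi_j)}{\sqrt{n_1}},\qquad
\hat\theta_j=\Big(1-\frac{\tau_j^2}{\|y_j\|^2}\Big)_+y_j,
$$
with $\hat\theta_j=0$ if $y_j=0$. Since $\|y_j\|\le a\sqrt{n_1}$ and $\tau_j\to\infty$, only finitely many $\hat\theta_j$ are nonzero.

Let $\hat p_{a,N}$ be the $L^2$ projection of $1+\sum_j\hat\theta_j$ onto the convex set of densities bounded by $L$. This projection adds a constant and clips to $[0,L]$. Let $\hat p$ be the candidate $q=\hat p_{a,N}$ that minimizes
$$
\|q\|^2-\frac2{n_2}\sum_{i>n_1}q(X_i),
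$$
with ties broken in a fixed order of the pairs $(a,N)$.

Throughout this section $p\in\mathcal P$ and $L\ge b$. Write
$$
\theta_j=P_jp,\qquad r_j=\|\theta_j\|,\qquad e_j=y_j-\theta_j,\qquad W_j=(\|e_j\|-\tau_j)_+.
$$

**Lemma 6.** For $0<\varepsilon\le1$ and each $(a,N)$ in the grid,
$$
\mathbb E\|\hat p-p\|^2\le(1+\varepsilon)\sum_j\mathbb E\|\hat\theta_j-\theta_j\|^2+\frac{CL^3}{\varepsilon n}.
$$

*Proof.* Condition on the first $n_1$ observations. Let $\ell(q)=\|q-p\|^2$, and let $q^*$ be the candidate minimizing $\ell$. If $\mathbb P_{n_2}$ denotes the empirical mean over the remaining observations, then
$$
\ell(\hat p)\le\ell(q^*)+2(\mathbb P_{n_2}-\mathbb E)(\hat p-q^*).
$$
Each $q-q^*$ is bounded by $L$ and has variance at most $2L(\ell(q)+\ell(q^*))$. There are $e^{O(L)}$ candidates. By Bernstein's inequality, with probability at least $1-e^{-x}$ every candidate satisfies
$$
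2(\mathbb P_{n_2}-\mathbb E)(q-q^*)\le\frac\varepsilon3\big(\ell(q)+\ell(q^*)\big)+\frac{CL(x+L)}{\varepsilon n_2}.
$$
Rearrange, integrate in $x$, and use the fact that projection does not increase the loss. ∎

The remainder in Lemma 6 is $o(g_n)$.

### 3.2 One block

We have $\|\hat\theta_j-y_j\|\le\tau_j$ and $\|\hat\theta_j\|\le2(\|y_j\|-\tau_j)_+\le2(r_j+W_j)$. These two bounds give
$$
\|\hat\theta_j-\theta_j\|^2\le\big(3\min(r_j,\tau_j)+2W_j\big)^2\le18\min(r_j^2,\tau_j^2)+8W_j^2.\tag{8}
$$

**Lemma 7.** (a) If $a\ge3\sqrt b$, then $\mathbb EW_j^2\le Ca^2e^{-\xi_j/4}/n_1$.

(b) If $M$ is homogeneous, $1+\varepsilon\le a\le2$ and $d_j\le a^2n_1$, then $\mathbb EW_j^2\le Ce^{-c\xi_j}/n_1$. Here $c,C>0$ depend only on $\varepsilon$ and $b$.

*Proof.* We use Bousquet's inequality [Bo] in the following form. Let $\bar Y$ be the mean of $k$ i.i.d. centered Hilbert-valued variables with $\|Y\|\le U$ and $\sup_{\|\varphi\|=1}\mathbb E\langle Y,\varphi\rangle^2\le b$. Then, for $\varepsilon>0$, with probability at least $1-e^{-x}$,
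$$
\|\bar Y\|\le(1+\varepsilon)\mathbb E\|\bar Y\|+\sqrt{2bx/k}+(1/\varepsilon+1/3)Ux/k.
$$
Apply this with $k=n_1$ and $U=2a\sqrt{n_1}$ to get
$$
\sqrt{n_1}\,\|y_j-\mathbb Ey_j\|\le(1+\varepsilon)\sqrt{\mathbb EK_j(X,X)}+\sqrt{2bx}+2(1/\varepsilon+1/3)ax.\tag{9}
$$

(a) We have $\mathbb EK_j(X,X)\le bd_j$. For a unit vector $\varphi\in E_j$, the Cauchy–Schwarz and Markov inequalities give
$$
\langle\theta_j-\mathbb Ey_j,\varphi\rangle=\mathbb E\big[\varphi(X)\mathbf 1\{K_j(X,X)>a^2n_1\}\big]\le\frac{b\sqrt{d_j}}{a\sqrt{n_1}}\le\sqrt{\frac{bd_j}{n_1}}.
$$
So (9) with $\varepsilon=1$ gives $\sqrt{n_1}\|e_j\|\le a\sqrt{d_j}+4a(1+x)$. Thus $\sqrt{n_1}W_j\le a(4+4x-\xi_j)_+$ with probability at least $1-e^{-x}$. Integrate in $x$.

(b) Here $K_j(X,X)=d_j$, so nothing is truncated and $\mathbb Ey_j=\theta_j$. By (9), $\sqrt{n_1}W_j\le(C(1+x)-\xi_j)_+$ with probability at least $1-e^{-x}$. Integrate again. ∎

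**Lemma 8.** Let $M$ be homogeneous, $0<\varepsilon\le1/100$ and $v_j=d_j/n_1$. Suppose that $8b^2\varepsilon^{-3}\le d_j\le a^2n_1$ and $1+\varepsilon\le\tau_j/\sqrt{v_j}\le1+4\varepsilon$. Then, with an absolute constant $C$,
$$
\mathbb E\|\hat\theta_j-\theta_j\|^2\le(1+C\sqrt\varepsilon)\,h(r_j^2,v_j)+8\,\mathbb EW_j^2 .
$$

*Proof.* Drop the index $j$. Consider the event
$$
\mathcal G=\big\{\,\big|\|e\|^2-v\big|\le\varepsilon v,\ \ |\langle e,\theta\rangle|\le\varepsilon r\sqrt v\,\big\}.
$$

*The complement of $\mathcal G$.* The vector $e$ is the mean of $n_1$ copies of $Y=K(\cdot,X)-\theta$, and $\|Y\|^2=d-2\theta(X)+r^2$. Hence
$$
\mathbb E\|Y\|^2=d-r^2,\qquad\operatorname{Var}\|Y\|^2\le4br^2,\qquad\mathbb E\langle Y_1,Y_2\rangle^2\le bd.
$$
Also $r^2\le\|p\|^2\le b$. In the expansion of $\|e\|^2$, the terms $\|Y_i\|^2$ and $\langle Y_i,Y_l\rangle$ with $i<l$ are uncorrelated. Therefore
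$$
\mathbb E(\|e\|^2-v)^2\le\frac{4br^2+2bd+r^4}{n_1^2}\le\frac{7b^2d}{n_1^2}.
$$
Moreover $\mathbb E\langle e,\theta\rangle^2\le br^2/n_1$. Chebyshev's inequality gives $\mathbb P(\mathcal G^c)\le8b^2/(\varepsilon^2d)\le\varepsilon$. By (8), $\mathcal G^c$ contributes at most $C\varepsilon h(r^2,v)+8\mathbb EW^2$.

*The event $\mathcal G$.* Rescale so that $v=1$. Put $\lambda=r^2/(1+r^2)=h(r^2,1)$.

Suppose first that $r<\sqrt\varepsilon$. Since $\|e\|\le\tau$ and $\tau\ge1$,
$$
\|\hat\theta\|\le(\|y\|^2-\tau^2)_+/\tau\le r^2+2\varepsilon r\le3\sqrt\varepsilon\,r .
$$
So the loss is at most $(1+3\sqrt\varepsilon)^2r^2\le(1+C\sqrt\varepsilon)\lambda$.

Suppose next that $r\ge\sqrt\varepsilon$. We have $\big|\|y\|^2-(1+r^2)\big|\le2\varepsilon(1+r^2)$ and $\tau^2=1+O(\varepsilon)$. So the shrinkage factor differs from $\lambda$ by at most $C\varepsilon/(1+r^2)$, and
$$
\|\hat\theta-\lambda y\|\le C\varepsilon(1+r^2)^{-1/2}\le C\sqrt{\varepsilon\lambda}.
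$$
Furthermore,
$$
\|\lambda y-\theta\|^2=\|\lambda e-(1-\lambda)\theta\|^2\le(1+2\varepsilon)\big(\lambda^2+(1-\lambda)^2r^2\big)=(1+2\varepsilon)\lambda .
$$
The triangle inequality completes the proof. ∎

### 3.3 The upper bound in Theorem 1

Let $\delta=b/n$. For large $n$ the grid contains $N=\lceil N(\delta)\rceil$ and some $a\in[3\sqrt b,4\sqrt b]$. Then $\tau_j^2\le C\delta(d_j+\xi_j^2)$. By (8), Lemma 7(a), (5) and Lemma 4,
$$
\sum_j\mathbb E\|\hat\theta_j-\theta_j\|^2\le C\sum_j\min(r_j^2,\delta d_j)+C\sum_j\min(r_j^2,\delta\xi_j^2)+C\delta N\le C\Phi(\delta).
$$
Now apply Lemma 6. ∎

### 3.4 The upper bound in (2)

Fix $\varepsilon\le1/100$ and put $d_*=8b^2\varepsilon^{-3}$. For large $n$ the grid contains $N=\lceil N(1/n)\rceil$ and some $a\in[1+\varepsilon,1+2\varepsilon]$. There are three kinds of blocks.

1. *Blocks with $d_j>a^2n_1$.* Here $\hat\theta_j=0$ and $v_j>1$. By (3), $r_j\le A/w_j\to0$ uniformly over these blocks. So the loss $r_j^2$ is at most $(1+\varepsilon)h(r_j^2,v_j)$.

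2. *Other blocks with $d_j<d_*$ or $\xi_j>\varepsilon\sqrt{d_j}$.* Here $\tau_j^2\le C_\varepsilon(1+\xi_j)^2/n$. By (8) and Lemma 4(b), their total risk is at most $C_\varepsilon g_n+8\sum\mathbb EW_j^2$.

3. *All remaining blocks.* These satisfy the hypotheses of Lemma 8.

By Lemma 7(b) and (5), the sum of $\mathbb EW_j^2$ over the last two kinds is at most $C_\varepsilon g_n$. Also $h(r_j^2,v_j)\le(n/n_1)h(r_j^2,d_j/n)$, and $n/n_1\to1$. Lemma 6 therefore gives, uniformly over $p\in\mathcal P$,
$$
\mathbb E\|\hat p-p\|^2\le(1+C\sqrt\varepsilon)\sum_jh\big(\|P_jp\|^2,d_j/n\big)+C_\varepsilon g_n .
$$
Since $\varepsilon$ is arbitrary, this proves the upper bound in (2). ∎

## 4. Lower bounds

For a sequence $r$, put $V_n(r)=\sum_jh(r_j^2,d_j/n)$ and $\rho^2=\sum_jr_j^2$. Observe that
$$
r_j^2\le\frac{d_j}{\varepsilon n}\ \text{ for all }j\quad\Longrightarrow\quad\rho^2\le(1+1/\varepsilon)V_n(r).\tag{10}
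$$

Call a family $r=r^{(n)}$ of feasible sequences *admissible* if there are $c_0,C_0>0$ such that for large $n$
$$
r_j=0\ \text{ whenever }\mu_j>n^{C_0},\qquad\quad\Sigma_n:=\sup_x\sum_j\frac{r_j^2}{d_j}K_j(x,x)\le n^{-c_0}.
$$
Decreasing the $r_j$ preserves admissibility.

Given such an $r$, let $f$ be the centered Gaussian function with independent blocks $P_jf\sim\mathcal N\big(0,(r_j^2/d_j)I_{E_j}\big)$. Put $\pi_n=\mathbb P\big(\sum_jw_j\|P_jf\|>A\big)$.

**Lemma 9.** Let $r$ be admissible. Fix $T\ge1$ and $0<\eta\le\min(1/8,\,b-1)$. Then
$$
\mathfrak R_n\ge(1-4\eta)V_n(r)-(T+2)^2\rho^2\big(\pi_n+e^{-(T-1)^2/2}+o(1)\big)^{1/2}.
$$

*Proof.* Let $\Omega$ be the event that $\sum w_j\|P_jf\|\le A$, $\|f\|\le T\rho$ and $\|f\|_\infty\le\eta$. On $\Omega$ we have $1+f\in\mathcal P$.

*The probability of $\Omega^c$.* Gaussian concentration gives $\mathbb P(\|f\|>T\rho)\le e^{-(T-1)^2/2}$. If $\|f\|\le T\rho\le TA$, then Sobolev embedding and the frequency cutoff show that $f$ is $n^{O(1)}$-Lipschitz. In that case $\|f\|_\infty>\eta$ forces $|f|>\eta/2$ somewhere on a fixed net of $n^{O(1)}$ points. Since $\operatorname{Var}f(x)\le n^{-c_0}$, this has probability at most $n^{O(1)}\exp(-\eta^2n^{c_0}/8)$. Hence
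$$
\mathbb P(\Omega^c)\le\pi_n+e^{-(T-1)^2/2}+o(1).
$$

*A density for every $f$.* Choose a smooth $\chi$ with $\chi(t)=t$ on $[-\eta,\eta]$, $|\chi|\le2\eta$ and $0\le\chi'\le1$. Then
$$
q_f=1+\chi(f)-\int\chi(f)\,d\nu
$$
is a density bounded below by $1-4\eta$, and $q_f=1+f$ on $\Omega$.

Let $\varphi$ be an element of an orthonormal basis of some $E_j$ with $r_j>0$. The Fisher information of $q_f$ for the coordinate $\langle f,\varphi\rangle$ is
$$
\int\frac{\big(\chi'(f)\varphi-\int\chi'(f)\varphi\,d\nu\big)^2}{q_f}\,d\nu\le\frac1{1-4\eta}.
$$

*The Bayes risk.* Draw $f$, and then draw $n$ observations from $q_f$. Given an estimator $\tilde p$, let $\tilde f$ be the projection of $\tilde p-1$ onto the $L^2$ ball of radius $T\rho$.

The van Trees inequality [GL] bounds the Bayes risk for a scalar parameter from below by the reciprocal of the mean Fisher information plus the information of the prior. Apply it to each coordinate, conditionally on the others. This gives
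$$
\mathbb E\|\tilde f-f\|^2\ge\sum_{r_j>0}\frac{d_j}{n/(1-4\eta)+d_j/r_j^2}\ge(1-4\eta)V_n(r).
$$

The event $\Omega$ contributes at most $\sup_{p\in\mathcal P}\mathbb E_p\|\tilde p-p\|^2$ to the left side. Since $\mathbb E\|f\|^4\le3\rho^4$, Cauchy–Schwarz shows that $\Omega^c$ contributes at most $(T+2)^2\rho^2\,\mathbb P(\Omega^c)^{1/2}$. ∎

The next lemma replaces the growth assumptions of [KN]. It shows that nearly extremal sequences can be chosen admissible.

**Lemma 10.** Assume (i) or (ii) of Theorem 1, and fix $0<\varepsilon\le1/4$. There is an admissible $r$ with $r_j^2\le d_j/(\varepsilon n)$ for all $j$ and $V_n(r)\ge(1-3\varepsilon)\Phi_n$.

*Proof.* Start from a feasible $r$ with $V_n(r)\ge(1-\varepsilon)\Phi_n$. First cap each $r_j^2$ at $d_j/(\varepsilon n)$. This reduces each term by a factor of at most $1+\varepsilon$. Then set $r_j=0$ whenever $r_j<\varepsilon\Phi_nw_j/A$. The squares of the deleted entries sum to at most $\varepsilon\Phi_n$. So now $V_n(r)\ge(1-3\varepsilon)\Phi_n$.

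Let $S$ be the remaining support and put $\zeta=(2s+m)/(2s+2m)<1$. Feasibility and Lemma 4(a) give
$$
\sum_{j\in S}w_j^2\le\frac{A^2}{\varepsilon\Phi_n}=O(n^\zeta).\tag{11}
$$
This proves the frequency cutoff. It remains to bound $\Sigma_n$.

Under (ii), (10) and Lemma 4(a) give $\Sigma_n\le C\rho^2=O(\Phi_n)=O(n^{-2s/(2s+m)})$.

Under (i), let $k=\max\{1,(m-1)/(2s)\}\le3/2$. By (4), $\kappa_j\le Cw_j^{2k}$. So by (11),
$$
\Sigma_n\le\frac1{\varepsilon n}\sum_{j\in S}\kappa_j\le\frac C{\varepsilon n}\Big(\sum_{j\in S}w_j^2\Big)^k=O(n^{k\zeta-1}).
$$
If $k=1$, the exponent is negative. If $k>1$, then $2s<m$, so $\zeta<2/3$ and the exponent is again negative. ∎

### 4.1 Completion of the proof of Theorem 1

Let $r$ be admissible with $r_j^2\le4d_j/n$ for all $j$. Apply Lemma 9 to $tr$, where $0<t<1$. Markov's inequality gives $\pi_n\le t$. So by (10),
$$
\mathfrak R_n\ge t^2V_n(r)\Big[\frac12-5(T+2)^2\big(t+e^{-(T-1)^2/2}+o(1)\big)^{1/2}\Big].
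$$
Choose $T$ large and then $t$ small. This gives $\mathfrak R_n\ge cV_n(r)$ for large $n$, with an absolute $c>0$.

The sequence (6) with $\delta=1/n$ is admissible, because (4) gives $\Sigma_n\le Cg_n$. Hence $\mathfrak R_n\ge c\,g_n$, which completes part (a).

Under (i) or (ii), Lemma 10 with $\varepsilon=1/4$ gives $\mathfrak R_n\ge c\,\Phi_n$. Under (iii), Lemma 4 gives $\Phi_n\asymp g_n$. Since $\Phi(b/n)\le b\,\Phi_n$, part (b) follows. ∎

### 4.2 Completion of the proof of Theorem 2

Condition (ii) holds, so we may take $r$ from Lemma 10. For a constant $d_*$ to be chosen, put
$$
r_j'=(1-\varepsilon)r_j\mathbf 1\{d_j>d_*\}.
$$
Lemma 4(c) gives $V_n(r')\ge(1-5\varepsilon)\Phi_n-Cd_*g_n$. By (10), $\sum_jr_j'^2\le2\Phi_n/\varepsilon$.

For the prior built from $r'$, the variable $\sum w_j\|P_jf\|$ has mean at most $(1-\varepsilon)A$. By the Gaussian Poincaré inequality, its variance is at most $\sum w_j^2r_j'^2/d_j\le A^2/d_*$. Hence $\pi_n\le1/(\varepsilon^2d_*)$.

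Apply Lemma 9 with $\eta\le\varepsilon$. Choose $T$ and then $d_*$, depending only on $\varepsilon$, so that the error term is at most $\varepsilon\Phi_n$ for large $n$. Then
$$
\mathfrak R_n\ge(1-10\varepsilon)\Phi_n-C_\varepsilon g_n .
$$
Together with Section 3.4 this proves (2). Lemma 5 gives the final assertion of Theorem 2. ∎

## 5. Proof of Theorem 3

By Theorem 2, it suffices to evaluate $\Phi_n$.

### 5.1 Many active blocks

**Lemma 11.** Put $z_j=w_j/\sqrt{d_j}$ and $Q(z)=\sum_{z_j\le z}d_j$. If $Q(z)\sim cz^\omega(\log z)^\beta$ with $c,\omega>0$, then $\Phi_n\sim\mathcal D_n(\omega,c,\beta)$.

*Proof.* Substitute $r_j=x_j\sqrt{d_j/n}$ and put $F(x)=x^2/(1+x^2)$. Then
$$
n\Phi_n=\sup\Big\{\sum d_jF(x_j):\ x_j\ge0,\ \sum d_jz_jx_j\le A\sqrt n\Big\}.
$$
The function $\psi$ is nonincreasing and integrable. So $\bar F(x)=\frac12\int_0^x\psi$ is concave. It dominates $F$, and it equals $F$ on $\{0\}\cup[1,\infty)$.

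For $Z>0$, let $x_j(Z)$ be the length of the interval $\{x>0:Z\psi(x)\ge z_j\}$. This number lies in $\{0\}\cup[1,\infty)$ and maximizes $\bar F(x)-z_jx/(2Z)$. It therefore also maximizes $F(x)-z_jx/(2Z)$. Consequently the sequence $x(Z)$ is optimal among all sequences whose budget $\sum d_jz_jx_j$ is no larger than its own.

Let $Q_1(z)=\sum_{z_j\le z}d_jz_j$. By partial summation, $Q_1(z)\sim\frac\omega{\omega+1}zQ(z)$. The budget and the value of $x(Z)$ are
$$
\sum d_jz_jx_j(Z)=\int_0^\infty Q_1(Z\psi(x))\,dx\sim\frac{\omega B_\omega}{\omega+1}ZQ(Z),
$$
$$
\sum d_jF(x_j(Z))=\frac12\int_0^\infty\psi(x)\,Q(Z\psi(x))\,dx\sim\frac{B_\omega}2Q(Z).
$$
Dominated convergence applies because $Q(Z\psi)\le Q(Z)$ and $Q_1(Z\psi)\le Z\psi\,Q(Z)$.

Let $Z_n\to\infty$ solve $\frac{\omega B_\omega}{\omega+1}cZ_n^{\omega+1}(\log Z_n)^\beta=A\sqrt n$. For large $n$, the budgets of $x((1-\varepsilon)Z_n)$ and $x((1+\varepsilon)Z_n)$ lie on opposite sides of $A\sqrt n$. Hence
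$$
n\Phi_n\sim\tfrac12B_\omega cZ_n^\omega(\log Z_n)^\beta.
$$
Since $\log Z_n\sim\log n/(2\omega+2)$, the formula follows. ∎

### 5.2 One active block

**Lemma 12.** Let $0<s\le\gamma$, and let $\ell(x)$ be $c$ or $c\log\log x$ for some $c>0$. Suppose that $d_j\le(1+o(1))\mu_j^\gamma\ell(\mu_j)$. Suppose also that, as $x\to\infty$, there is $j=j(x)$ with $\mu_j\sim x$ and $d_j\sim x^\gamma\ell(x)$. Then $\Phi_n\sim\mathcal S_n(\gamma,\ell(n))$.

*Proof.* Put $\vartheta=\gamma/(s+\gamma)\ge1/2$. The weighted AM–GM inequality gives
$$
h(x,y)\le(\vartheta x)^\vartheta\big((1-\vartheta)y\big)^{1-\vartheta},\tag{12}
$$
with equality when $\vartheta x=(1-\vartheta)y$.

Any fixed finite set of blocks contributes $O(1/n)$ to $V_n(r)$, and so do the blocks with $w_j>\sqrt n$. The remaining blocks satisfy $d_j\le(1+\varepsilon)\ell(n)w_j^{2\gamma/s}$. For them, (12) gives
$$
h(r_j^2,d_j/n)\le(1+\varepsilon)\,(w_jr_j/A)^{2\vartheta}\,\mathcal S_n(\gamma,\ell(n)).
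$$
Since $2\vartheta\ge1$, summing gives the upper bound.

For the lower bound, use a single block with $r_j=A/w_j$ and $j=j(x)$, where $x=\big(\gamma A^2n/(s\ell(n))\big)^{1/(s+\gamma)}$. Then (12) is asymptotically an equality. ∎

### 5.3 Spheres and $SO(3)$

Here $\mu_j\sim j^2$ and $d_j\sim c_Mj^{m-1}$. For $s\le\gamma$, apply Lemma 12. For $s>\gamma$ we have $z_j\sim j^{s-\gamma}/\sqrt{c_M}$, so $Q(z)\sim c_M^{1+\omega/2}z^\omega/m$. Lemma 11 then gives part (a). ∎

### 5.4 The torus $\mathbb T^2$

The eigenvalue $k$ has multiplicity $\mathsf r(k)$. All sums below run over $k\ge1$ with $\mathsf r(k)>0$. Put $\lambda_k=k\,\mathsf r(k)^{-u}$, which tends to infinity because $\mathsf r(k)=k^{o(1)}$. We claim that
$$
\sum_{\lambda_k\le Y}\mathsf r(k)\sim C_sY(\log Y)^\beta.\tag{13}
$$
Counting problems of this kind were studied in [BR].

The block with eigenvalue $k$ is counted in $Q(z)$ exactly when $(1+1/k)\lambda_k\le z^{2u}$. So (13) gives $Q(z)\sim(2u)^\beta C_sz^{2u}(\log z)^\beta$, and part (b) follows from Lemma 11.

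To prove (13), we use the following special case of the Ikehara–Ingham–Delange theorem [T, Chapter II.7].

> Let $a_k\ge0$ and $0<\lambda_k\to\infty$, and suppose $\mathcal F(z)=\sum a_k\lambda_k^{-z}$ converges for $\Re z>1$. Let $C,\beta>0$ and $G(z)=\mathcal F(1+z)/(1+z)-Cz^{-\beta-1}$. Suppose that $\sigma^\beta\int_{-T}^T|G(\sigma+it)|\,dt\to0$ as $\sigma\downarrow0$, for every $T>0$. Then $\sum_{\lambda_k\le Y}a_k\sim CY(\log Y)^\beta/\Gamma(\beta+1)$.

In our case $\mathcal F(z)=4^{1+uz}\sum_k(\mathsf r(k)/4)^{1+uz}k^{-z}$. The function $\mathsf r/4$ is multiplicative. The Euler factor of the sum at a prime $q$ is:

- $(1-2^{-z})^{-1}$ if $q=2$;
- $(1-q^{-2z})^{-1}$ if $q\equiv3\pmod4$;
- $\sum_{i\ge0}(i+1)^{1+uz}q^{-iz}$ if $q\equiv1\pmod4$.

Let $\chi_4$ be the nontrivial character modulo $4$. These factors agree with those of $\big(\zeta(z)L(z,\chi_4)\big)^{2^{uz}}$ up to factors $1+O(q^{-2\Re z})$, locally uniformly in $z$. Therefore
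$$
\mathcal F(z)=\mathcal H(z)\big(\zeta(z)L(z,\chi_4)\big)^{2^{uz}},
$$
where $\mathcal H$ is holomorphic for $\Re z>1/2$ and $\mathcal H(1)>0$.

The function $z\,\zeta(1+z)L(1+z,\chi_4)$ is holomorphic and nonzero on $\Re z\ge0$. Also $2^{u(1+z)}=\beta+1+O(|z|)$ and $|z\log z|=O(|z|^{1/2})$ on bounded sets. So, on bounded subsets of $\Re z>0$,
$$
\frac{\mathcal F(1+z)}{1+z}=Cz^{-\beta-1}+O\big(|z|^{-\beta-1/2}\big),\qquad C=\mathcal H(1)L(1,\chi_4)^{2^u}.
$$
The Euler product for $L(1,\chi_4)$ converges with the primes in increasing order, so $C=\Gamma(2^u)C_s$.

Finally, $\sigma^\beta|\sigma+it|^{-\beta-1/2}$ is at most $|t|^{-1/2}$, and it tends to $0$ as $\sigma\downarrow0$ for $t\ne0$. Dominated convergence verifies the Tauberian hypothesis, and (13) follows. ∎

### 5.5 The torus $\mathbb T^4$

Let $k'$ be the odd part of $k$, and let $\sigma_1$ be the sum-of-divisors function. By Jacobi's theorem, the eigenvalue $k$ has multiplicity $d_k=8\sigma_1(k')$ if $k$ is odd and $d_k=24\sigma_1(k')$ if $k$ is even.

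Landau's estimate for Euler's function is $\max_{i\le x}i/\phi(i)\sim e^{\gamma_E}\log\log x$. It gives
$$
\frac{d_k}k\le12\,\frac{\sigma_1(k')}{k'}\le6\,\frac{2k'}{\phi(2k')}\le(6e^{\gamma_E}+o(1))\log\log k .
$$

Conversely, given $x$, let $y=\log x/(\log\log x)^2$. Let $P$ be the product of $q^{\lceil\log y\rceil}$ over the odd primes $q\le y$. Then $P=x^{o(1)}$, so there is $k\sim x$ that is an odd multiple of $2P$. By Mertens' theorem,
$$
\frac{d_k}k\ge12\,\frac{\sigma_1(P)}P\sim6e^{\gamma_E}\log\log x .
$$
Lemma 12 with $\gamma=1$ proves part (c). ∎
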